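\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ha}{\widehat{\alpha}_J}
\newcommand{\hG}{\widehat{G}_J}
\newcommand{\hX}{\widehat{X}}

\title{A Short Proof of the Limit Theorems for\\ Needlet-Whittle Estimates on the Unit Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the needlet-Whittle estimator of the spectral index of an isotropic Gaussian field on the sphere is consistent and asymptotically Gaussian at high frequencies. The contrast is written as a sum of nonnegative terms, and a single bound on this sum yields both consistency and the linearization of the likelihood equations. The argument also gives almost sure rates, and it corrects the bias and the variance stated by Durastanti, Lan and Marinucci (2013).

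\medskip\noindent
\textbf{AMS subject classifications:} 62M15, 62M30, 60G60, 42C40.
\end{abstract}

\section{Introduction}

Durastanti, Lan and Marinucci \cite{dlm} proposed to estimate the spectral index $\alpha_0$ of an isotropic Gaussian field on $\mathbb{S}^2$ by minimizing a Whittle-type contrast built from needlet coefficients. One realization is observed, at resolution levels $j\le J$, and the limit is taken as $J\to\infty$. Their main results are consistency and a central limit theorem at rate $B^J$, where $B>1$ is the bandwidth of the needlets (Theorems 4 and 9; all numbers and formulae quoted from \cite{dlm} refer to the arXiv version). The purpose of this paper is to give a short and self-contained proof of both.

Needlets were constructed in \cite{npw}, and their behaviour on random fields was studied in \cite{bkmp}; see \cite{mp} for the general theory and for its cosmological motivation. The estimator of \cite{dlm} is the needlet counterpart of the Fourier estimator of \cite{dlmF}, and it was extended to Mexican needlets in \cite{dl}. Fixed-domain results for likelihoods based on point values, which lead to different estimators, can be found in \cite{kkm}, \cite{sw}.

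The proofs in \cite{dlm} and \cite{dl} follow the scheme of Robinson \cite{rob}. In \cite{dlm} the scale parameter is concentrated out, and uniform laws of large numbers are proved for its estimate and for two derivatives. The limiting contrast is then studied in three ranges of $\alpha-\alpha_0$, the limit of the Hessian is computed, and the score is handled by fourth cumulants on Wiener chaos. For time series, the closest work is that of Moulines, Roueff and Taqqu \cite{mrt}, see also \cite{rt}, where consistency again rests on uniform control of the fluctuations of the contrast. The contrast there is convex, because the fitted variances are exact powers of the scale (see \cite{fmrt}); the fitted variances of needlet coefficients are not of this form.

We use no uniform law of large numbers, no Hessian, no cumulants and no convexity. Up to constants, the contrast is a weighted sum of the nonnegative quantities $\phi(X)=X-1-\log X$, where $X$ is the ratio of observed to fitted energy at a given level. This sum is $O(J^2)$ at the true parameter, and hence also at the minimizer, while the largest weights are of order $B^{2J}$. The last two terms of the sum then give consistency. Moreover, the error made by replacing $X-1$ with $\log X$ in the likelihood equations is $\phi(X)$ itself, so the same bound linearizes these equations. What remains is a weighted sum of independent chi-square variables.

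Several ingredients are classical. The function $\phi$ is, up to a factor, the deviance of the gamma model \cite{mn}, and comparing a contrast at its minimizer and at the true value is the ``basic inequality'' of M-estimation \cite{vdg}. Birch \cite{birch} treated multinomial likelihoods in a similar spirit, without second derivatives. Our linear approximation is a weighted regression across scales, like the estimator of Abry and Veitch \cite{av}. The moments in Lemma \ref{lem:mom} are essentially those computed in \cite{dlm}, and we prove them again. The contribution here is the use of one deviance bound for both halves of the proof.

Our hypotheses are weaker than those of \cite{dlm}. Two points in the printed central limit theorem need to be corrected, namely the statement on the bias and one term in the variance. We prove the corrected theorem and explain the differences in Remark \ref{rem:corr}. The narrow-band estimates of \cite{dlm} are not discussed.

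The paper is organized as follows. Section \ref{sec:fields} describes the model and computes the moments of the needlet energies. Section \ref{sec:contrast} defines the estimator, and Section \ref{sec:asymp} proves the limit theorems. The Appendix contains a Riemann sum estimate and three geometric series.

\section{Spherical Random Fields and Needlet Coefficients}\label{sec:fields}

Let $T=\sum_{l,m}a_{lm}Y_{lm}$ be a real, centred, isotropic Gaussian field on $\mathbb{S}^2$, with angular power spectrum $C_l=\E|a_{lm}|^2>0$ for $l\ge1$. Then (see \cite{mp})
\[
\chi_l:=C_l^{-1}\sum_{m=-l}^{l}|a_{lm}|^2,\qquad l\ge1,
\]
are independent chi-square variables with $2l+1$ degrees of freedom.

Fix $B>1$ and a smooth real function $b$, supported in $[B^{-1},B]$, such that $\sum_{j\ge0}b^2(x/B^j)=1$ for $x\ge1$. The needlet coefficients at level $j\geq 1$ are
\[
\beta_{jk}=\sqrt{\lambda_{jk}}\sum_{l}b\Big(\frac{l}{B^j}\Big)\sum_{m=-l}^{l}a_{lm}Y_{lm}(\xi_{jk}),\qquad k=1,\dots,N_j,
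\]
where the points $\xi_{jk}$ and weights $\lambda_{jk}$ form a cubature rule that is exact for polynomials of degree at most $2B^{j+1}$ (see \cite{npw}). As in \cite{dlm}, we take $N_j=c_BB^{2j}$. Exactness of the cubature and orthonormality of the $Y_{lm}$ give
\begin{equation}\label{eq:energy}
\sum_k\beta_{jk}^2=\sum_l b^2\Big(\frac{l}{B^j}\Big)C_l\,\chi_l .
\end{equation}
For finitely many $j$ the window $b(l/B^j)$ may vanish at every integer $l$. Such levels carry no data, and we omit them throughout. At every other level, \eqref{eq:energy} is almost surely positive.

We consider two assumptions on the spectrum.

\begin{condition}\label{c1}
For some $\alpha_0>2$ and $G_0>0$, we have $C_l=G_0\,l^{-\alpha_0}g_l$ with $g_l=1+O(l^{-1})$.
\end{condition}

\begin{condition}\label{c2}
Condition \ref{c1} holds, and $l(g_l-1)\to\kappa$ for some $\kappa\in\mathbb{R}$.
\end{condition}

Condition 2 of \cite{dlm} implies our Condition \ref{c1}. Their Condition 3 implies our Condition \ref{c2}, and their Condition 4 implies it with $\kappa=0$. The bounds on derivatives of the spectrum assumed there are not needed.

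Define
\[
K_j(\alpha)=\frac1{N_j}\sum_l b^2\Big(\frac{l}{B^j}\Big)(2l+1)\,l^{-\alpha},
\qquad
I_0(\alpha)=2\int b^2(x)\,x^{1-\alpha}\,dx,
\]
\[
\sigma^2=4\int b^4(x)\,x^{1-2\alpha_0}\,dx,
\qquad
\tau_-^2=4\int b^2(x)\,b^2(Bx)\,x^{1-2\alpha_0}\,dx ,
\]
with integrals over $(0,\infty)$. The normalized energies and their rescaled errors are
\[
X_j=\frac{\sum_k\beta_{jk}^2}{N_jG_0K_j(\alpha_0)},\qquad Z_j=B^j(X_j-1).
\]

\begin{lemma}\label{lem:mom}
Under Condition \ref{c1}, $\sup_j\E Z_j^2<\infty$, $\Cov(Z_i,Z_j)=0$ for $|i-j|\ge2$, and
\[
\Var Z_j\to\frac{\sigma^2}{I_0^2(\alpha_0)},\qquad
\Cov(Z_{j-1},Z_j)\to\frac{B^{1-\alpha_0}\tau_-^2}{I_0^2(\alpha_0)} .
\]
Under Condition \ref{c2}, also $\E Z_j\to\kappa I_0(\alpha_0+1)/I_0(\alpha_0)$.
\end{lemma}

\begin{proof}
Put $f(x)=b^2(x)x^{-\alpha_0}$. By \eqref{eq:energy} and by \eqref{eq:K} in the Appendix,
\begin{equation}\label{eq:p}
X_j=\sum_l p_{jl}\,g_l\,\chi_l,\qquad
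p_{jl}:=\frac{b^2(l/B^j)\,l^{-\alpha_0}}{N_jK_j(\alpha_0)}
=\frac{B^{-2j}f(l/B^j)}{I_0(\alpha_0)+o(1)} .
\end{equation}
Here $\sum_l(2l+1)p_{jl}=1$, and $p_{jl}=0$ unless $B^{j-1}<l<B^{j+1}$. Hence
\[
\E Z_j=\sum_l(2l+1)\,p_{jl}\,\frac{B^j}{l}\cdot l(g_l-1)
\]
is bounded. Under Condition \ref{c2}, its limit is given by the Riemann sum formula \eqref{eq:riemann} applied to $f(x)/x$. Next, by independence of the $\chi_l$,
\[
\Cov(Z_{j-s},Z_j)=2B^{2j-s}\sum_l(2l+1)\,p_{j-s,l}\,p_{jl}\,g_l^2 .
\]
This vanishes for $s\ge2$. For $s=0,1$ it tends to $4B^sI_0^{-2}(\alpha_0)\int xf(x)f(B^sx)\,dx$, again by \eqref{eq:riemann}, and these are the stated limits.
\end{proof}

\section{The Needlet-Whittle Contrast as a Deviance}\label{sec:contrast}

Let $A$ be a compact interval containing $\alpha_0$, and let $\Gamma$ be either $(0,\infty)$ or a compact subinterval of it containing $G_0$.

\begin{definition}
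The \emph{needlet-Whittle estimator} $(\hG,\ha)$ is any measurable minimizer over $\Gamma\times A$ of
\[
\mathcal{R}_J(G,\alpha)=\sum_{j\le J}\left[\frac{\sum_k\beta_{jk}^2}{GK_j(\alpha)}+N_j\log\big(GK_j(\alpha)\big)\right].
\]
\end{definition}

This is the contrast of \cite{dlm}, apart from a term that does not involve the parameters. Compact $\Gamma$ gives their joint estimator. The choice $\Gamma=(0,\infty)$ gives the minimizer of their concentrated contrast, for which their central limit theorem is stated.

Now set
\[
X_j(G,\alpha)=\frac{\sum_k\beta_{jk}^2}{N_jGK_j(\alpha)},\qquad
\phi(x)=x-1-\log x\ge0,\qquad
\Delta_J(G,\alpha)=\sum_{j\le J}B^{2j}\phi\big(X_j(G,\alpha)\big).
\]
We call $\Delta_J$ the \emph{deviance}. Since $\mathcal{R}_J-c_B\Delta_J$ does not depend on $(G,\alpha)$, the estimator minimizes $\Delta_J$. Writing $\hX_j=X_j(\hG,\ha)$ and noting that $X_j=X_j(G_0,\alpha_0)$, we therefore have
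\begin{equation}\label{eq:basic}
\sum_{j\le J}B^{2j}\phi(\hX_j)\le\sum_{j\le J}B^{2j}\phi(X_j).
\end{equation}
The ratio $\hX_j/X_j=G_0K_j(\alpha_0)/(\hG K_j(\ha))$ is explicit. Integrating \eqref{eq:U} of the Appendix from $\alpha_0$ to $\ha$, we obtain, uniformly in $j\le J$,
\begin{equation}\label{eq:ratio}
\log\frac{\hX_j}{X_j}=h+t\,\big(j\log B+O(B^{-j})\big),
\qquad t:=\ha-\alpha_0,\quad h:=\log\frac{G_0I_0(\alpha_0)}{\hG I_0(\ha)} .
\end{equation}

\section{Asymptotic properties}\label{sec:asymp}

In almost sure statements, the constant in $O(\cdot)$ may depend on the realization, but not on $j$ or $J$. We begin with consistency.

\begin{theorem}\label{th:cons}
Under Condition \ref{c1}, almost surely,
\[
\ha-\alpha_0=O(JB^{-J}),\qquad \hG-G_0=O(J^2B^{-J}).
\]
In particular, $(\hG,\ha)\to_p(G_0,\alpha_0)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dev} below, both sides of \eqref{eq:basic} are $O(J^2)$. All their terms are nonnegative, so $\phi(\hX_j)$ and $\phi(X_j)$ are $O(J^2B^{-2J})$ for $j=J-1,J$. Since $\phi(e^y)\ge\frac13\min(y^2,1)$, it follows that
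\[
\log(\hX_j/X_j)=O(JB^{-J}),\qquad j=J-1,\,J .
\]
Subtracting \eqref{eq:ratio} at level $J-1$ from \eqref{eq:ratio} at level $J$ gives $t(\log B+o(1))=O(JB^{-J})$, which is the first claim. Then \eqref{eq:ratio} at level $J$ gives $h=O(J^2B^{-J})$. The second claim follows, because $\log(G_0/\hG)=h+O(|t|)$.
\end{proof}

\begin{lemma}\label{lem:dev}
Under Condition \ref{c1}, almost surely, $Z_j=O(j)$ and $\sum_{j\le J}B^{2j}\phi(X_j)=O(J^2)$.
\end{lemma}

\begin{proof}
The series $W=\sum_j Z_j^2/j^2$ has finite mean by Lemma \ref{lem:mom}, so it is almost surely finite. Thus $Z_j=O(j)$ and $X_j\to1$. As every $X_j$ is positive, $\inf_jX_j>0$. From $\log x\ge1-1/x$ we get $\phi(x)\le(x-1)^2/x$, whence
\[
\sum_{j\le J}B^{2j}\phi(X_j)\le\sum_{j\le J}\frac{Z_j^2}{X_j}\le\frac{J^2W}{\inf_jX_j}. \qedhere
\]
\end{proof}

We turn to the main result. Put
\[
\Psi=\frac{(B^2-1)^3}{B^4\log^2B},\qquad
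D=\Psi\,\frac{\sigma^2+2B^{-\alpha_0}\tau_-^2}{I_0^2(\alpha_0)},\qquad
m=\kappa\,\frac{I_0(\alpha_0+1)}{I_0(\alpha_0)}\,\frac{(B+1)(B^2-1)}{B^2\log B}.
\]

\begin{theorem}\label{th:clt}
Let $G_0$ be interior to $\Gamma$, as is automatic when $\Gamma=(0,\infty)$.
\begin{itemize}
\item[a)] Under Condition \ref{c1}, $B^J(\ha-\alpha_0)=O_p(1)$.
\item[b)] Under Condition \ref{c2}, if $\alpha_0$ is interior to $A$, then $B^J(\ha-\alpha_0)\overset{d}{\longrightarrow}\mathcal{N}(m,D)$.
\item[c)] In particular, if $g_l=1+o(l^{-1})$ and $\alpha_0$ is interior to $A$, then $B^J(\ha-\alpha_0)\overset{d}{\longrightarrow}\mathcal{N}(0,D)$.
\end{itemize}
\end{theorem}

Some assumption of interiority is necessary in b) and c): if $\alpha_0$ is an endpoint of $A$, the error has only one sign.

\begin{proof}
Let $\mu=1/(B^2-1)$, and define
\begin{equation}\label{eq:Y}
Y_J=\sum_{j\le J}c_{J-j}Z_j,\qquad c_r=(\Psi\log B)\,B^{-r}(r-\mu).
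\end{equation}
Lemma \ref{lem:lin} below shows that $B^J(\ha-\alpha_0)=Y_J+o(1)$ almost surely, along those $J$ for which $\ha$ is interior to $A$. By Theorem \ref{th:cons}, for all large $J$ either $\ha$ is interior to $A$ or $\ha=\alpha_0$. Hence $B^J|\ha-\alpha_0|\le|Y_J|+o(1)$. Since $\sum_r|c_r|<\infty$, Lemma \ref{lem:mom} shows that $Y_J$ is bounded in $L^2$, and a) follows.

In b), $\ha$ is eventually interior, so it suffices to prove that $Y_J\to\mathcal{N}(m,D)$ in law. The series \eqref{eq:geom} in the Appendix give
\[
\sum_{r\ge0}c_r=\frac{(B+1)(B^2-1)}{B^2\log B},\qquad
\sum_{r\ge0}c_r^2=\Psi,\qquad
\sum_{r\ge0}c_rc_{r+1}=\frac{\Psi}{B}.
\]
Therefore $\E Y_J\to m$ and $\Var Y_J\to D>0$, by Lemma \ref{lem:mom} and dominated convergence in $r=J-j$. Furthermore, by \eqref{eq:p},
\[
Y_J-\E Y_J=\sum_l\theta_{Jl}\,(\chi_l-\E\chi_l),\qquad
\theta_{Jl}=g_l\sum_{j\le J}c_{J-j}B^jp_{jl}.
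\]
We have $c_{J-j}=O(JB^{j-J})$ and $p_{jl}=O(B^{-2j})$, and at most two levels $j$ contribute to each $l$. Thus $\max_l|\theta_{Jl}|=O(JB^{-J})$. Write each $\chi_l$ as a sum of $2l+1$ independent $\chi^2_1$ variables. Then $Y_J-\E Y_J$ is a sum of independent centred terms, whose third absolute moments add up to at most a constant times $\max_l|\theta_{Jl}|\Var Y_J\to0$. Lyapunov's central limit theorem proves b), and c) is the case $\kappa=0$.
\end{proof}

It remains to linearize the likelihood equations.

\begin{lemma}\label{lem:lin}
Assume Condition \ref{c1}, and let $G_0$ be interior to $\Gamma$. Almost surely, along those $J$ for which $\ha$ is interior to $A$,
\[
B^J(\ha-\alpha_0)=Y_J+O(J^3B^{-J}).
\]
\end{lemma}

\begin{proof}
All sums are over $j\le J$. By Theorem \ref{th:cons}, $\hG$ is interior to $\Gamma$ for large $J$, so both partial derivatives of $\Delta_J$ vanish at the estimator. With $U_j=-K_j'/K_j$, this reads
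\[
\sum_j B^{2j}(\hX_j-1)=0,\qquad \sum_j B^{2j}U_j(\ha)(\hX_j-1)=0 .
\]
Let $d_j=U_j(\ha)-u$, where $u$ is chosen so that $\sum_jB^{2j}d_j=0$. Then
\begin{equation}\label{eq:normal}
\sum_jB^{2j}d_j(\hX_j-1)=0 .
\end{equation}

We first compare $d_j$ with $x_j:=(j-J+\mu)\log B$. If $j$ ran over all integers up to $J$, the first two series in \eqref{eq:geom} would evaluate the following sums exactly. Removing the terms with $j\le0$ and the omitted levels gives
\begin{equation}\label{eq:x}
\sum_jB^{2j}x_j=O(J),\qquad \sum_jB^{2j}x_j^2=\frac{B^{2J}}{\Psi}+O(J^2).
\end{equation}
By \eqref{eq:U}, $d_j=x_j+w+O(B^{-j})$ for some $w$ that does not depend on $j$. Multiplying by $B^{2j}$ and summing shows that $w=O(B^{-J})$. Hence
\begin{equation}\label{eq:d}
d_j=x_j+O(B^{-j}),\qquad \max_j|d_j|=O(J).
\end{equation}

Now insert in \eqref{eq:normal} the exact identity
\[
\hX_j-1=(X_j-1)+\log\frac{\hX_j}{X_j}+\big(\phi(\hX_j)-\phi(X_j)\big),
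\]
and consider the three resulting sums. Since $Z_j=O(j)$ and $B^jx_j=-B^Jc_{J-j}/\Psi$, the first is
\[
\sum_jB^jd_jZ_j=\sum_jB^jx_jZ_j+O(J^2)=-\frac{B^J}{\Psi}\,Y_J+O(J^2).
\]
For the second we use \eqref{eq:ratio}. Terms that do not depend on $j$ drop out, because $\sum_jB^{2j}d_j=0$. By \eqref{eq:x}, \eqref{eq:d} and the bound $t=O(JB^{-J})$, what is left is
\[
t\sum_jB^{2j}d_j\big(x_j+O(B^{-j})\big)=t\Big(\frac{B^{2J}}{\Psi}+O(JB^J)\Big)=\frac{B^{2J}}{\Psi}\,t+O(J^2).
\]
By \eqref{eq:basic} and Lemma \ref{lem:dev}, the third is bounded in absolute value by
\[
2\max_j|d_j|\,\sum_jB^{2j}\phi(X_j)=O(J^3).
\]
The three sums add up to zero, so $B^{2J}t=B^JY_J+O(J^3)$.
\end{proof}

\begin{remark}\label{rem:corr}
Part a) of Theorem \ref{th:clt} is part a) of \cite[Theorem 9]{dlm}. The other two parts differ from the printed ones as follows.

\emph{The bias.} Part b) is printed as
\[
\ha-\alpha_0\to_p\kappa\,\frac{I_0(\alpha_0+1)}{I_0(\alpha_0)}\,\frac{\log B}{B+1}.
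\]
For $\kappa\ne0$ this contradicts consistency. The bias is of order $B^{-J}$, like the random fluctuations, and it appears as the mean $m$ of a nondegenerate Gaussian limit.

\emph{The variance.} In part c), the printed variance has $\tau_+^2+\tau_-^2$ in place of our $2\tau_-^2$, where $\tau_+^2=B^{2-2\alpha_0}\tau_-^2$. These two terms come from the pairs of levels $(j,j+1)$ and $(j,j-1)$ in the variance of the score. By symmetry of the covariance, the two sums over pairs are equal, so they must contribute equally. The change is not vacuous. Indeed, $b^2(x)+b^2(Bx)=1$ on $[B^{-1},1]$, where $b^2$ passes continuously from $0$ to $1$, so $\tau_-^2>0$ and the printed variance is strictly smaller than $D$.
\end{remark}

\begin{remark}
As a check on the constants, let $B\downarrow1$. The identity $b^2(x)+b^2(Bx)=1$ gives $I_0(\alpha)\sim2\log B$ and $\sigma^2+2B^{-\alpha_0}\tau_-^2\sim4\log B$, while $\Psi\sim8\log B$. Hence $m\to4\kappa$ and $D\to8$, which is the asymptotic variance of the Fourier estimator of \cite{dlmF}. For $B=2^{1/8}$, $B^{J+1}=1024$ and $\kappa=1$, the predicted bias $mB^{-J}$ is about $0.004$. The three simulated biases in \cite[Table 4]{dlm} are $0.007$, $0.004$ and $0.004$.
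\end{remark}

\appendix
\section{Auxiliary Results}

The results of this Appendix are deterministic.

\begin{proposition}
Let $f$ be Lipschitz on $(0,\infty)$ and vanish outside $[B^{-1},B]$. Then
\begin{equation}\label{eq:riemann}
B^{-2j}\sum_l(2l+1)f\Big(\frac{l}{B^j}\Big)=2\int xf(x)\,dx+O(B^{-j}),
\end{equation}
with a constant that depends only on $B$ and on the Lipschitz constant of $f$. Consequently, uniformly in $\alpha\in A$ and in $j$,
\begin{align}
N_jK_j(\alpha)&=B^{(2-\alpha)j}\big(I_0(\alpha)+O(B^{-j})\big),\label{eq:K}\\
U_j(\alpha):=-\frac{K_j'(\alpha)}{K_j(\alpha)}&=j\log B-\frac{I_0'(\alpha)}{I_0(\alpha)}+O(B^{-j}).\label{eq:U}
\end{align}
\end{proposition}

\begin{proof}
The part of \eqref{eq:riemann} with factor $2l$ is a Riemann sum of mesh $B^{-j}$ for the Lipschitz function $2xf(x)$. The other part has at most $B^{j+1}$ terms, each of size $O(B^{-2j})$. This proves \eqref{eq:riemann}.

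The choice $f(x)=b^2(x)x^{-\alpha}$ gives \eqref{eq:K}, and the choice $f(x)=b^2(x)x^{-\alpha}\log x$ gives
\[
-N_jK_j'(\alpha)-(j\log B)\,N_jK_j(\alpha)=B^{(2-\alpha)j}\big(-I_0'(\alpha)+O(B^{-j})\big).
\]
In both cases the Lipschitz constants are bounded on $A$. Since $\min_AI_0>0$, dividing by \eqref{eq:K} proves \eqref{eq:U} for large $j$. For each of the finitely many remaining levels, $U_j$ is continuous and hence bounded on $A$.
\end{proof}

\begin{proposition}
With $\mu=1/(B^2-1)$,
\begin{equation}\label{eq:geom}
\sum_{r\ge0}\frac{r-\mu}{B^{2r}}=0,\qquad
\sum_{r\ge0}\frac{(r-\mu)^2}{B^{2r}}=\frac{1}{\Psi\log^2B},\qquad
\sum_{r\ge0}\frac{r-\mu}{B^{r}}=\frac{B^2}{(B-1)(B^2-1)} .
\end{equation}
\end{proposition}

\begin{proof}
The geometric law $(1-q)q^r$, $r\ge0$, has mean $q/(1-q)$ and variance $q/(1-q)^2$. For $q=B^{-2}$ the mean is $\mu$. This gives the first identity, and shows that the second sum is $q/(1-q)^3=B^4/(B^2-1)^3$. Taking $q=B^{-1}$ shows that the third sum is $\frac{B}{B-1}\big(\frac1{B-1}-\mu\big)$, which is the stated value.
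\end{proof}

\end{document}
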